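\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\Av{\mathop{\mathrm{Av}}\nolimits}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vA{\mathbf{A}}
\def\vB{\mathbf{B}}

\begin{document}

\title{Comments on fast quantum search: the exact optimal error\\
for an unknown number of marked elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kowada, de Figueiredo, Portugal and Lavor~\cite{kowada} proved that the one-query search circuit of de Vries~\cite{vries} does no better than a random guess. We determine exactly how well \emph{any} circuit with any given number of queries can do, in the worst case, when the number of marked elements is unknown. It follows that searching $N$ elements with small error $\varepsilon$ takes $(1+o(1))\sqrt{N\ln(1/\varepsilon)}$ queries, and that a conjecture of Ambainis and Iraids~\cite{ai} is true.

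\

Let $f:\{1,\dots,N\}\to\{0,1\}$ mark $t$ elements. A query is an application of $O_f\ket{i}\ket{b}=\ket{i}\ket{b\oplus f(i)}$, and only queries are counted. Fix integers $1\le m\le N$ and $q\ge0$. In the \emph{search} problem we know only that $t\ge m$, and we must output a marked element. The least worst-case error probability of a quantum algorithm with $q$ queries is exactly
\begin{equation}
S_q=\min_{Q}\ \max_{t\in\{m,\dots,N\}}\Bigl(1-\frac tN\Bigr)Q(t)^2,
\label{eq:search}
\end{equation}
where $Q$ runs over the real polynomials of degree at most $q$ with $Q(0)=1$. The random guess found in~\cite{kowada} corresponds to $Q=1$.

In the \emph{detection} problem we must distinguish $t=0$ from $t\ge m$; for $m=1$ this is the function $\mathrm{OR}_N$. The least worst-case errors are exactly
\begin{equation}
E_q=\min_{Q}\ \max_{t\in\{m,\dots,N\}}Q(t)^2
\qquad\mbox{and}\qquad
\frac{E_q}{1+E_q},
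\label{eq:detect}
\end{equation}
the first when no error is allowed at $t=0$, the second when errors are allowed on both sides. All three optima are attained with $q$ steps of the form shown in figure~\ref{fig:step}.

\begin{figure}[htp]
\centering
\begin{picture}(290,62)(-45,0)
\put(-42,43){index}
\put(-42,11){ancilla}
\put(0,46){\line(1,0){80}}
\put(0,14){\line(1,0){35}}
\put(35,4){\framebox(26,20){$U^{\mathsf T}$}}
\put(61,14){\line(1,0){19}}
\put(80,4){\framebox(35,52){$O_f$}}
\put(115,46){\line(1,0){60}}
\put(115,14){\line(1,0){17}}
\put(132,4){\framebox(26,20){$U$}}
\put(158,14){\line(1,0){17}}
\put(175,4){\framebox(40,52){$W_V^{-1}$}}
\put(215,46){\line(1,0){25}}
\put(215,14){\line(1,0){25}}
\end{picture}
\caption{One step of the optimal algorithms. The ancilla is one qubit, $U$ and $V$ are real orthogonal $2\times2$ matrices depending on the step, and $W_V$ is defined in~(\ref{eq:W}).}
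\label{fig:step}
\end{figure}

For $m=1$ and $q<N$, put $s=(q+1)^2/N$. Then
\begin{equation}
\frac{c}{s\,R_q}\le E_q\le\frac1{R_q-1},
\qquad
R_q=\binom{N+q+1}{q+1}\Big/\binom{N}{q+1},
\label{eq:estimate}
\end{equation}
where $c>0$ is an absolute constant and the lower bound assumes $s\ge1$. For each of the three problems with $m=1$, the number $q^*$ of queries needed for error at most $\varepsilon$ is always less than $\sqrt{(N+1/2)\ln(1+1/\varepsilon)}$, and
\begin{equation}
q^*=(1+o(1))\sqrt{N\ln(1/\varepsilon)}
\qquad\mbox{if $\varepsilon\to0$ and $\ln(1/\varepsilon)=o(N)$.}
\label{eq:constant}
\end{equation}

For a single marked element, Zalka~\cite{zalka} proved that Grover's algorithm~\cite{grover} is exactly optimal, and an extension to any known $t$ is given in~\cite[Appendix~E]{hdw}. For unknown $t$, Buhrman, Cleve, de Wolf and Zalka~\cite{bcwz} found the trade-off between queries and error up to constant factors. Their algorithm for $m=1$ has about $2.94$ in place of the constant $1$ in~(\ref{eq:constant}), and their lower bound has an unspecified constant. Fixed-point search~\cite{ylc} treats $t/N$ as a continuous parameter, and for $m=1$ it uses of order $\sqrt N\ln(1/\varepsilon)$ queries.

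The closest exact result is due to Ambainis and Iraids~\cite{ai}. They showed that the best two-sided error for $\mathrm{AND}_N$, or equivalently $\mathrm{OR}_N$, with one query is $\frac12-\frac N{N^2+1}$. This is the case $q=m=1$ of~(\ref{eq:detect}), where $Q(t)=1-2t/(N+1)$. They conjectured that for every $q$ the best error for $\mathrm{AND}_N$ equals that for $\mathrm{EQUALITY}_{N+1}$, which asks whether $N+1$ bits are all equal. We prove this as well.

Our lower bounds use the polynomial method~\cite{beals}. The circuit comes from a real version of the degree reduction used in quantum signal processing~\cite{lyc,gslw}; a related way of avoiding a factor of two in the query count appears in~\cite{bmpw}. The growth of polynomials bounded at equally spaced points has been studied in~\cite{cr,rakhmanov,erdelyi}, and we claim no novelty for the growth rate behind~(\ref{eq:estimate}). The new ingredient is inequality~(\ref{eq:key}). The lower bounds control $Q$ only at integers, whereas the circuit needs a bound on a whole interval, with no loss in the constant. That inequality shows that the optimal $Q$ satisfies such a bound automatically.

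\

We begin with the lower bounds. Measurements may be deferred to the end, so let $\ket{\psi_f}$ be the final state of a $q$-query algorithm, and let $\ket{\psi_0}$ be this state for $f=0$. Write $\Av_t$ for the average over all $f$ with $t$ marked elements. We use two facts from~\cite{beals}. The amplitudes of $\ket{\psi_f}$ are polynomials of degree at most $q$ in $f(1),\dots,f(N)$. Also, $\Av_t$ turns a polynomial of degree $d$ in these variables into a polynomial of degree at most $d$ in $t$.

For search, let $\Pi_i$ be the projector for the output $i$, so that $\Pi_f=\sum_i(1-f(i))\Pi_i$ is the projector for failure. The polynomial $\Av_t\mathrm{Re}\,\bra{\psi_0}\Pi_f\ket{\psi_f}$ has degree at most $q+1$, equals $1$ at $t=0$ and vanishes at $t=N$. It can therefore be written as $(1-t/N)Q(t)$, with $\deg Q\le q$ and $Q(0)=1$. Since $\Av_t\|\Pi_f\psi_0\|^2=1-t/N$, the Cauchy--Schwarz inequality gives
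\begin{equation}
\Bigl(1-\frac tN\Bigr)^2Q(t)^2\le\Bigl(1-\frac tN\Bigr)\Av_t\|\Pi_f\psi_f\|^2 .
\end{equation}
Hence the worst-case error is at least $S_q$.

For detection, let $\Pi$ be the projector for the answer ``$t=0$'', and let $\alpha=\|\Pi\psi_0\|^2$. If $\alpha=0$ the error is $1$. Otherwise $Q(t)=\alpha^{-1}\Av_t\mathrm{Re}\,\bra{\psi_0}\Pi\ket{\psi_f}$ has degree at most $q$, and it satisfies $Q(0)=1$ and
\begin{equation}
\alpha\,Q(t)^2\le\Av_t\|\Pi\psi_f\|^2 .
\end{equation}
The error is thus at least $\max(1-\alpha,\alpha E_q)$. This equals $E_q$ for $\alpha=1$, and it is never less than $E_q/(1+E_q)$.

\

Next we record a least-squares computation. For $0\le j<n$, the discrete Chebyshev polynomial $H_j(x)={}_3F_2(-j,j+1,1-x;1,1-n;1)$ has degree $j$. These polynomials are orthogonal on $\{1,\dots,n\}$, with
\begin{equation}
\sum_{x=1}^nH_j(x)^2=\frac{n\,\pi_j}{2j+1},
\qquad
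\pi_j=\prod_{i=1}^j\frac{n+i}{n-i};
\end{equation}
see~\cite[Section~9.5]{kls}, with both Hahn parameters equal to zero. The Chu--Vandermonde sum gives $H_j(0)=\pi_j$. With $\pi_{-1}=1$ we have $(2j+1)\pi_j=(n+j+1)\pi_j-(n+j)\pi_{j-1}$. So for $q<n$,
\begin{equation}
\sum_{j=0}^q\frac{H_j(0)^2}{\sum_xH_j(x)^2}
=\frac1n\sum_{j=0}^q(2j+1)\pi_j=R_q(n)-1,
\qquad
R_q(n)=\prod_{i=0}^q\frac{n+1+i}{n-i}.
\end{equation}
Note that $R_q(N)$ is the number $R_q$ of~(\ref{eq:estimate}). Expanding $Q$ in the $H_j$ and applying the Cauchy--Schwarz inequality, with its equality case, we obtain
\begin{equation}
\min_{\deg Q\le q,\ Q(0)=1}\ \sum_{x=1}^nQ(x)^2=\frac1{R_q(n)-1}.
\label{eq:L2}
\end{equation}
We will also need
\begin{equation}
\ln R_q(n)=\sum_{i=0}^q2\,\mathrm{artanh}\,\frac{2i+1}{2n+1}\ge\frac{(q+1)^2}{n+1/2}.
\label{eq:logR}
\end{equation}

\

We now describe the minimizers in~(\ref{eq:search}) and~(\ref{eq:detect}), treating both problems together. Put $x=t-m+1$ and $D=n+1$, where
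\begin{equation}
\begin{array}{llll}
n=N-m+1,& w(x)=1,& L=2q&\mbox{for detection,}\\[2pt]
n=N-m,& w(x)=\sqrt{1-x/D},& L=2q+1&\mbox{for search.}
\end{array}
\end{equation}
For search we then have $1-t/N=(D/N)\,w(x)^2$. If $q\ge n$, the minimum is zero, and reading $n$ values of $f$ solves the problem without error. Assume from now on that $q<n$.

Call a real polynomial \emph{feasible} if it has degree at most $q$ and its product with $w$ has modulus at most $1$ on $\{1,\dots,n\}$. The feasible polynomials form a compact set. Let $P$ be one with the largest value $M=P(0)$; clearly $M\ge1$.

Along the points of $\{1,\dots,n\}$ where $w|P|=1$, the sign of $P$ changes at least $q$ times. Otherwise some polynomial $r$ of degree less than $q$ has the sign of $P$ at all these points. For small $\eta>0$, the polynomial $P(x)-\eta\,x\,r(x)$ then satisfies all the constraints strictly and can be scaled up, against the choice of $P$. So there are integers $1\le x_1<\dots<x_{q+1}\le n$ at which $wP$ alternates between $1$ and $-1$. In particular $P$ has degree $q$, and all its zeros lie in $(1,n)$. The function $G=w|P|$ is therefore nonincreasing on $(-\infty,1]$.

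Let $\ell_i(x)=\prod_{j\ne i}(x-x_j)/(x_i-x_j)$. The signs of the $\ell_i(y)$ alternate when $y\le0$ or $y\ge D$. For such $y$ and every feasible $\tilde P$, Lagrange interpolation gives
\begin{equation}
|\tilde P(y)|\le\sum_i\frac{|\ell_i(y)|}{w(x_i)}=|P(y)|,
\qquad\mbox{and in particular}\qquad
M=\sum_i\frac{|\ell_i(0)|}{w(x_i)}.
\label{eq:lagrange}
\end{equation}
Taking $y=1-m$, we see that the minimum in~(\ref{eq:search}) or~(\ref{eq:detect}) is attained by
\begin{equation}
Q(t)=\frac{P(t-m+1)}{P(1-m)}.
\label{eq:Q}
\end{equation}

\

The main step is to prove that
\begin{equation}
G(x)\le M\qquad\mbox{for every real }x\in[0,D].
\label{eq:key}
\end{equation}
Suppose that the maximum of $G$ on $[0,D]$ is $K=G(z)>M$. Then $z$ lies neither in $[0,1]$ nor in $\{1,\dots,n\}$. If $z\in(n,D]$, we interpolate $P$ at the nodes $D-x_i$. Since $w(z)\le w(D-x_i)$ and $0\le D-z<1$, this gives
\[
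K\le\sum_i|\ell_i(D-z)|\le\sum_i|\ell_i(0)|\le M,
\]
which is impossible. So we may write
\begin{equation}
a=\min(z,D-z)=k+\delta,\qquad 0<\delta<1,
\end{equation}
with an integer $k\ge1$ such that $2k<D$.

Put $\lambda=L/\sqrt D$, and let $T_L$ be the Chebyshev polynomial of degree $L$. The function $T_L\bigl(\sqrt{(D-x)/n}\bigr)$ is the product of $w(x)$ and a feasible polynomial. Evaluating it at $0$ gives
\begin{equation}
M\ge\cosh\bigl(L\,\mathrm{artanh}\,D^{-1/2}\bigr)\ge\cosh\lambda .
\label{eq:cosh}
\end{equation}
We distinguish two cases.

\emph{Suppose first that $\lambda^2\le16k$.} The substitution $x=D\sin^2\theta$ turns $wP$ into a real trigonometric polynomial $\tau(\theta)$ of degree at most $L$, with maximum modulus $K$. (For search, $w$ becomes $\cos\theta$.) By M.~Riesz's lemma~\cite[Section~5.1]{be}, if $|\tau(\theta_0)|=K$, then $|\tau(\theta)|\ge K\cos L(\theta-\theta_0)$ whenever $L|\theta-\theta_0|\le\pi/2$. In the variable $\theta$, the interval between the two integers next to $z$ has length
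\begin{equation}
\int_k^{k+1}\frac{dx}{2\sqrt{x(D-x)}}\le\frac1{2\sqrt{k(D-k)}}\le\frac1{\sqrt{2kD}}.
\end{equation}
One of its ends is within half this length of $z$, and $G\le1$ at both ends. Hence $K\cos\varphi\le1$, where $\varphi=\lambda/\sqrt{8k}\le\sqrt2$. On the other hand, (\ref{eq:cosh}) gives $M\ge1+\lambda^2/2\ge1+4\varphi^2$. Finally,
\[
(1+4\varphi^2)\cos\varphi\ge1 .
\]
This follows from $\cos\varphi\ge1-\varphi^2/2$ when $\varphi^2\le7/4$, and from $8\cos\sqrt2>1$ when $7/4\le\varphi^2\le2$. Thus $K\le M$, a contradiction.

\emph{Suppose now that $\lambda^2>16k$.} The minimizer in~(\ref{eq:L2}), multiplied by $\sqrt{R_q(n)-1}$, is feasible. By~(\ref{eq:logR}) we get $M^2\ge e^{\lambda^2/4}-1>e^{4k}-1>49^k$. Also $M>\cosh4>27$ by~(\ref{eq:cosh}). Thus
\begin{equation}
M>\max(27,7^k).
\label{eq:Mlarge}
\end{equation}
Put $h=k+1$. From $L^2>16kD>32k^2$ we get $q+1\ge h$. From $L<2D$ we get $D>4k$, so $D-h\ge3$.

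We move the first $h$ nodes to $1,\dots,h$: set $x'_j=j$ for $j\le h$ and $x'_j=x_j$ for $j>h$. These nodes are distinct, because $x_j\ge j$. Let $\ell'_i$ be their Lagrange polynomials. Interpolate $P$ at the nodes $x'_i$ if $z=a$, and at the nodes $D-x'_i$ otherwise. This gives
\begin{equation}
K\le\sum_{i=1}^{q+1}\rho_i\,|\ell'_i(a)|,
\label{eq:three}
\end{equation}
where $\rho_i$ is $w(z)$ divided by the value of $w$ at the $i$th node. For detection $\rho_i=1$. For search, $\rho_i^2$ equals $(D-a)/(D-x'_i)$ if $z=a$, and $a/x'_i$ otherwise. In every case
\[
\rho_i\le\sqrt h\quad(i\le k),\qquad
\rho_h\le\sqrt{4/3}<\frac65,\qquad
\rho_i\le\frac1{w(x_i)}\quad(i>h).
\]
We bound these three groups of terms separately.

For $i\le k$, the factors of $\ell'_i(a)$ with $j>k$ have modulus at most $1$, so
\[
|\ell'_i(a)|\le\prod_{j\le k,\ j\ne i}\frac{h-j}{|i-j|}=\binom k{i-1}.
\]
These terms contribute at most $\sqrt{k+1}\,(2^k-1)$ to~(\ref{eq:three}). This number is less than $27/8$ for $k=1$ and less than $49/8$ for $k=2$, and it grows by a factor less than $7$ at each further step. By~(\ref{eq:Mlarge}), the contribution is at most $M/8$.

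For $i>h$ we use $\prod_{j\le h}|a-j|\le\delta(1-\delta)\,k!\le h!/8$. Together with $x_j\ge j$, it gives
\[
|\ell'_i(a)|\le\frac18\prod_{j\le h}\frac j{x_i-j}\prod_{j>h,\ j\ne i}\frac{x_j-a}{|x_i-x_j|}\le\frac18\,|\ell_i(0)|.
\]
By~(\ref{eq:lagrange}), these terms also contribute at most $M/8$.

For $i=h$ we have
\[
|\ell'_h(a)|=\prod_{j\le k}\frac{a-j}{h-j}\prod_{j>h}\Bigl(1+\frac{1-\delta}{x_j-h}\Bigr)
\le\delta\exp\Bigl((1-\delta)\sum_{j>h}\frac1{x_j-h}\Bigr).
\]
Now $M\ge|\ell_1(0)|=\prod_{j>1}(1-x_1/x_j)^{-1}\ge\exp\sum_{j>1}1/x_j$. The $x_j$ with $j>h$ are distinct integers larger than $h$, and so
\[
\sum_{j>h}\frac1{x_j-h}\le\sum_{j>h}\frac1{x_j}+\sum_{l=h+1}^\infty\Bigl(\frac1{l-h}-\frac1l\Bigr)\le\ln M+1+\ln h=\ln Y,
\]
where $Y=ehM$. By~(\ref{eq:Mlarge}), $\ln Y\ge1+\ln2+k\ln7\ge5h/3$. Maximizing over $\delta>0$, we find
\[
|\ell'_h(a)|\le\delta\,Y^{1-\delta}\le\frac Y{e\ln Y}=\frac{hM}{\ln Y}\le\frac35M .
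\]
Adding the three contributions gives $K\le(\frac18+\frac18+\frac{18}{25})M<M$. This contradiction proves~(\ref{eq:key}).

Let $F(p)=Q(Np)$, with $Q$ as in~(\ref{eq:Q}). At $p=t/N$, the ratio $G(x)^2/G(1-m)^2$ equals $F(p)^2$ for detection and $(1-p)F(p)^2$ for search. Since $G$ is nonincreasing on $(-\infty,1]$, inequality~(\ref{eq:key}) yields
\begin{equation}
\begin{array}{ll}
F^2\le1\mbox{ on }[0,1]&\mbox{for detection,}\\[2pt]
(1-p)F^2\le1\mbox{ on }[0,1],\quad(1-p)F^2\ge1\mbox{ on }(-\infty,0]&\mbox{for search.}
\end{array}
\label{eq:bounded}
\end{equation}

\

We turn to the states of the circuit. Let $p=t/N$, and define the vectors
\begin{equation}
\ket g=\frac1{\sqrt N}\sum_{f(i)=1}\ket i,\qquad
\ket{\bar g}=\frac1{\sqrt N}\sum_{f(i)=0}\ket i,
\end{equation}
whose squared norms are $p$ and $1-p$. The uniform superposition is $\ket u=\ket g+\ket{\bar g}$, and it is orthogonal to $\ket d=(1-p)\ket g-p\ket{\bar g}$.

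Let $\va,\vb$ be polynomials in $p$ with values in $\mathbb R^2$, the real vectors of the ancilla. A subscript $j$ denotes the coefficient of $p^j$. Consider
\begin{equation}
\ket{\Psi(\va,\vb)}=\ket u\otimes\va+\ket d\otimes\vb=\ket g\otimes\vA+\ket{\bar g}\otimes\vB,
\label{eq:state}
\end{equation}
where $\vA=\va+(1-p)\vb$ and $\vB=\va-p\vb$, or equivalently $\vb=\vA-\vB$ and $\va=\vB+p\vb$. Its squared norm is
\begin{equation}
|\va|^2+p(1-p)|\vb|^2=p|\vA|^2+(1-p)|\vB|^2 .
\label{eq:norm}
\end{equation}
Say that the state has \emph{order} $j$ if $\deg\va\le j$, $\deg\vb\le j-1$, and the polynomial~(\ref{eq:norm}) is identically $1$. We claim that a state of order $j$ can be prepared with $j$ steps of figure~\ref{fig:step}, whose gates other than $O_f$ do not depend on $f$.

A state of order $0$ is $\ket u$ times a fixed unit vector, and needs no query. Let $j\ge1$. The coefficient of $p^{2j}$ in~(\ref{eq:norm}) shows that $|\va_j|=|\vb_{j-1}|$. Choose an orthogonal matrix $V$ with $V\vb_{j-1}=\va_j$, and apply
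\begin{equation}
W_V=\ket u\bra u\otimes I+(I-\ket u\bra u)\otimes V .
\label{eq:W}
\end{equation}
This replaces $\vb$ by $V\vb$, so the new $\vA$ and $\vB$ have degree at most $j-1$. The coefficient of $p^{2j-1}$ in~(\ref{eq:norm}) now shows that $|\vA_{j-1}|=|\vB_{j-1}|$. Choose a reflection of $\mathbb R^2$ that takes $\vA_{j-1}$ to $\vB_{j-1}$. It has the form $UXU^{\mathsf T}$, with $U$ orthogonal and $X$ the NOT gate. The operator $(I\otimes U)O_f(I\otimes U^{\mathsf T})$ applies this reflection to $\vA$ and leaves $\vB$ unchanged. Afterwards $\vA-\vB$ has degree at most $j-2$, so the state has order $j-1$. The inverse of these two operations is the step of figure~\ref{fig:step}, and the claim follows by induction.

For search, $\sigma(p)=\bigl(1-(1-p)F(p)^2\bigr)/p$ is a polynomial of degree $2q$. It is nonnegative for $p\le1$ by~(\ref{eq:bounded}), and plainly also for $p>1$. It is therefore a sum of two squares, that is, $\sigma=|\vA|^2$ with $\deg\vA\le q$. With $\vB=(F,0)$, the polynomial~(\ref{eq:norm}) is identically $1$. Its coefficient of $p^{2q+1}$ gives $|\vA_q|=|\vB_q|$, so after rotating $\vA$ we may assume that $\vA_q=\vB_q$. The state~(\ref{eq:state}) then has order $q$. Measuring its index register gives an unmarked element with probability
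\begin{equation}
(1-p)|\vB|^2=\Bigl(1-\frac tN\Bigr)Q(t)^2,
\end{equation}
which proves~(\ref{eq:search}).

For detection we use the theorem of Markov and Luk\'acs~\cite[Theorem~1.21.1]{szego}: a polynomial of degree $2q$ that is nonnegative on $[0,1]$ equals $F_1^2+p(1-p)F_2^2$, for real polynomials with $\deg F_1\le q$ and $\deg F_2\le q-1$. By~(\ref{eq:bounded}) it applies to $1-F^2$. The state with $\va=(F,F_1)$ and $\vb=(F_2,0)$ has order $q$. We measure the projector onto $\ket u\ket0$, and answer ``$t=0$'' if the outcome is positive. This happens with probability $Q(t)^2$, so the one-sided error is $E_q$. If we keep this answer only with probability $1/(1+E_q)$, both errors are at most $E_q/(1+E_q)$. This proves~(\ref{eq:detect}).

The same circuit settles the conjecture of~\cite{ai}. Take detection with $m=1$, so that $n=N$ and $E_q=M^{-2}$. The polynomial $P(D-x)$ is feasible, so~(\ref{eq:lagrange}) with $y=D$ gives $|P(D)|\ge M$, and equality holds by~(\ref{eq:key}). Again by~(\ref{eq:key}), we may run the detection circuit on $D=N+1$ elements with $F(p)=P(Dp)/M$. The outcome is positive with probability $1$ if all the bits are equal, and with probability at most $E_q$ otherwise. Hence $\mathrm{EQUALITY}_{N+1}$ can be computed with error $E_q/(1+E_q)$. No smaller error is possible, since fixing one bit to $1$ leaves $\mathrm{AND}_N$. For $q\ge N$ both errors vanish, because the parity of two bits can be computed exactly with one query~\cite{beals}.

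\

It remains to estimate the errors for $m=1$. The upper bound in~(\ref{eq:estimate}) follows from~(\ref{eq:L2}) with $n=N$. For the lower bound, let $r\ge0$ be an integer with $q+r<N$. Multiply the minimizer in~(\ref{eq:detect}) by the minimizer in~(\ref{eq:L2}) for degree $r$, and apply~(\ref{eq:L2}) to the product. This gives $1/(R_{q+r}-1)\le E_q/(R_r-1)$, and so
\begin{equation}
E_q\ge\frac{R_r-1}{R_{q+r}} .
\end{equation}
If $q+1>N/4$, we take $r=0$ and get $E_q\ge1/(NR_q)\ge1/(16sR_q)$. Otherwise we take $r=\lceil N/(q+1)\rceil-1$. Since $s\ge1$, we have $r\le q$ and $q+r<N/2$. Then~(\ref{eq:logR}) gives $R_r-1\ge\ln R_r\ge2/(3s)$, while
\[
\frac{R_{q+r}}{R_q}=\prod_{i=q+1}^{q+r}\Bigl(1+\frac{2i+1}{N-i}\Bigr)\le\exp\frac{8r(q+1)}N\le e^8 .
\]
So~(\ref{eq:estimate}) holds with $c=\frac23e^{-8}$.

Clearly $S_q\le E_q\le1$, and multiplying $Q$ by $1-t/N$ shows that $E_{q+1}\le S_q$. All three optimal errors therefore lie between $E_{q+1}/2$ and $E_q$. By~(\ref{eq:estimate}) and~(\ref{eq:logR}), we have $E_q\le\varepsilon$ as soon as $(q+1)^2\ge(N+1/2)\ln(1+1/\varepsilon)$. This gives the stated upper bound on $q^*$.

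Conversely, let $\varepsilon\to0$ with $\ln(1/\varepsilon)=o(N)$, and put $q=\max(q^*+1,\lceil\sqrt N\rceil)$. Then $E_q\le2\varepsilon$, $s\ge1$ and $q=o(N)$. The sum in~(\ref{eq:logR}) is now $(1+o(1))s$, so~(\ref{eq:estimate}) yields
\begin{equation}
\ln(1/\varepsilon)\le(1+o(1))\,s+\ln s+O(1).
\end{equation}
Thus $s\ge(1-o(1))\ln(1/\varepsilon)$. In particular $s\to\infty$, so eventually $q=q^*+1$, and we arrive at expression~(\ref{eq:constant}).

\end{document}
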